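\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand\Ima{\operatorname{Im}}
\newcommand\Rea{\operatorname{Re}}
\newcommand\R{\mathbb{R}}
\newcommand\Cp{\mathbb{C}_+}
\newcommand\Hb{\mathcal{H}(b)}

\begin{document}

\title[Optimal Bernstein-type inequalities]
{Optimal weights in Bernstein-type inequalities for de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hb$ be a de Branges--Rovnyak space in the upper half-plane and let $\mu$ be a Carleson measure. Baranov, Fricain and Mashreghi introduced weights $w_{p,n}$ for which $f\mapsto w_{p,n}f^{(n)}$ is bounded from $\Hb$ to $L^2(\mu)$ if $p<2$ and has weak type if $p=2$. We prove that the exact range is $p<2+1/n$, with weak type at $p=2+1/n$. We then find, for each individual $b$, the largest vertically increasing weight for which the weak type inequality holds. A Dini condition describes exactly which corrections of this weight give the strong inequality for all $b$. The corresponding results are proved for the model spaces $K^r_\Theta$, $1<r<\infty$.
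\end{abstract}

\maketitle

\section{Introduction}

We write $H^r$ for the Hardy space of the upper half-plane $\Cp$, $P_+$ for the Riesz projection, and $T_\varphi f=P_+(\varphi f)$ for the Toeplitz operator with symbol $\varphi$. Given $b\in H^\infty$ with $\|b\|_\infty\le1$, the de Branges--Rovnyak space $\Hb$ is the space $(Id-T_bT_{\bar b})^{1/2}H^2$ with the range norm $\|\cdot\|_b$ (see \cite{Sarason}). The kernels
\[
k^b_z(t)=\frac{1-\overline{b(z)}b(t)}{t-\bar z},\qquad z\in\Cp,
\]
satisfy $\langle f,k^b_z\rangle_b=2\pi i f(z)$. If $b=\Theta$ is inner, then $\Hb$ is the case $r=2$ of the model space $K^r_\Theta=H^r\cap\Theta\overline{H^r}$.

For $\Theta(z)=e^{iaz}$, differentiation is bounded on $K^r_\Theta$ by the classical Bernstein inequality. Dyakonov \cite{Dyakonov} showed that it is bounded from $K^r_\Theta$ to $L^r(\R)$ precisely when $\Theta'\in H^\infty$. For other inner functions a weight is needed. Baranov \cite{Bar05}, \cite[Theorem 2.1]{Bar09} built weights $w_{p,n}$ from the norms of the kernels. He proved that, for each Carleson measure $\mu$ on $\overline{\Cp}$, the operator
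\[
T_{p,n}f=w_{p,n}f^{(n)}
\]
maps $K^r_\Theta$ to $L^r(\mu)$ if $p<r$ and has weak type $(r,r)$ if $p=r$. Baranov, Fricain and Mashreghi \cite[Theorem 4.1]{BFM} extended the weights and the theorem to arbitrary $b$: the operator $T_{p,n}:\Hb\to L^2(\mu)$ is bounded for $1<p<2$ and has weak type $(2,2)$ for $p=2$. The weights are recalled in \eqref{eq:wpn}. Up to constants they increase with $p$, so a larger $p$ gives a stronger statement.

These inequalities have been applied to embedding theorems and bases of kernels \cite{Bar05,Bar09,BFM}, to reverse Carleson measures \cite{BFGHR}, and to sampling sets \cite{HJK}. The last paper also tracks the dependence on $n$ when the weight is a power of the distance to a level set. As far as we know, the range of $p$ has not been improved, even to include the strong inequality at $p=r$.

We first determine this range (Theorem \ref{thm:range}). \emph{The operator $T_{p,n}:\Hb\to L^2(\mu)$ is bounded for all $b$ and all Carleson measures $\mu$ if and only if
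\[
p<2+\frac1n,
\]
and it has weak type $(2,2)$ for all $b$ and $\mu$ if and only if $p\le 2+1/n$.} For $K^r_\Theta$ the critical value is $p=r+(r-1)/n$.

Even the critical weight can be enlarged, and our second result identifies the best weight for each $b$. Let $\kappa_n(z)$ be the norm of the functional $f\mapsto f^{(n)}(z)$ on $\Hb$. Suppose that $f\mapsto wf^{(n)}$ has weak type $(2,2)$ for all Carleson measures. Testing on point masses gives
\begin{equation}\label{eq:test}
\sup_{z\in\Cp}w(z)(\Ima z)^{1/2}\kappa_n(z)<\infty .
\end{equation}
Theorem \ref{thm:optimal} shows that \emph{for weights which increase along vertical lines, condition \eqref{eq:test} is also sufficient.} In other words, the largest such weight is, up to a constant,
\[
W(x+iy)=\inf_{s>y}\frac1{s^{1/2}\kappa_n(x+is)} .
\]
It dominates every $w_{p,n}$ with $p\le2+1/n$, and we compute it, up to constants, from the boundary values of $b$. The strong inequality may fail for $W$. Theorem \ref{thm:dini} gives the exact condition, $\int_0^1\eta(t)^2\,dt/t<\infty$, under which a correcting factor $\eta$ restores it for all $b$.

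The proofs in \cite{Bar05,BFM} apply H\"older's inequality to the part of the integral near the diagonal. This leads to a maximal function of $|f|^p$, and so cannot pass $p=r$. We instead write $f$ as a quotient of two Cauchy integrals against a density $\omega$ which is small wherever the weight is large, and we use a stopping time argument in $L^r(\omega)$.

Section 2 collects the facts we need about the spaces. Section 3 contains the representation formula and compares the weights with averages of $\omega$. The real-variable estimate is proved in Section 4 and the main theorems in Section 5. Section 6 gives an application to embeddings.

Unless stated otherwise, $C$, $c$ and the constants implied by $\asymp$ are positive and depend only on $n$, $r$ and, where it occurs, $p$. In particular, they do not depend on $b$. We write $|E|$ for Lebesgue measure, $\omega(E)=\int_E\omega\,dt$, and $M$ for the uncentered Hardy--Littlewood maximal operator.

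\section{Preliminaries}

Fix $n\ge1$. We assume that $b$ is not a unimodular constant, and we treat two cases together:
\begin{enumerate}
\item[(H)] $X=\Hb$ and $r=2$;
\item[(K)] $b$ is inner, $1<r<\infty$ and $X=K^r_b$.
\end{enumerate}
Put $r'=r/(r-1)$ and $\rho=1-|b|^2$ on $\R$. For each $f\in X$ there is $g\in L^r(\rho)$ such that
\begin{equation}\label{eq:mate}
P_+(\bar bf)=P_+(\rho g),\qquad \|f\|_X^r=\|f\|_r^r+\|g\|_{L^r(\rho)}^r .
\end{equation}
In case (K) take $g=0$. In case (H), the first equation has a unique solution $g$ in the closure of $H^2$ in $L^2(\rho)$, and this solution satisfies the second; see \cite[Chapters II, III]{Sarason} and \cite[Sections 2, 4]{BFM}.

Let $1<p<\infty$ and $q=p/(p-1)$. The weights of \cite{BFM} are
\begin{equation}\label{eq:wpn}
w_{p,n}(z)=\max\big\{\|(k^b_z)^{n+1}\|_q,\ \|\rho^{1/q}\mathfrak K_{z,n}\|_q\big\}^{-pn/(pn+1)},
\end{equation}
where
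\[
\mathfrak K_{z,n}(t)=\frac{\overline{b(z)}}{(t-\bar z)^{n+1}}
\sum_{j=0}^n\binom{n+1}{j+1}\big(-\overline{b(z)}b(t)\big)^j .
\]
The definition applies to $z\in\Cp$ and to every real $z$ at which $b$ has a nontangential limit. The weight is zero if one of the norms is infinite. For inner $b$ it is the weight of \cite{Bar05,Bar09}. By the binomial formula,
\begin{equation}\label{eq:binom}
(k^b_z(t))^{n+1}+b(t)\mathfrak K_{z,n}(t)=(t-\bar z)^{-n-1}.
\end{equation}

For $z\in\Cp$ put $\kappa_j(z)=\sup\{|f^{(j)}(z)|:\|f\|_X\le1\}$. These functions are continuous, and Cauchy's formula gives
\begin{equation}\label{eq:trivial}
\kappa_j(z)\le C(\Ima z)^{-j-1/r},\qquad 0\le j\le n .
\end{equation}
We need two standard lower bounds. The kernels $u$ and $v$ in the proof are those of Fricain and Mashreghi \cite{FM}.

\begin{Lem}\label{lem:kappa}
Let $\zeta=x+is\in\Cp$, and let $\Pi_\zeta$ be the Taylor polynomial of $b$ of order $n$ at $\zeta$. Then
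\begin{equation}\label{eq:kappa0}
1-|b(\zeta)|^2\le Cs^{1/r}\kappa_0(\zeta)
\end{equation}
and
\begin{equation}\label{eq:kappan}
\int_\R\frac{|1-\overline{\Pi_\zeta(t)}b(t)|^{r'}+\rho(t)|\Pi_\zeta(t)|^{r'}}{|t-\zeta|^{(n+1)r'}}\,dt\le C\kappa_n(\zeta)^{r'} .
\end{equation}
\end{Lem}

\begin{proof}
We have $|k^b_\zeta(\zeta)|=(1-|b(\zeta)|^2)/(2s)$ and, in both cases, $\|k^b_\zeta\|_X\le Cs^{-1/r'}$. This gives \eqref{eq:kappa0}. For real $t$ put
\[
v(t)=\frac{\overline{\Pi_\zeta(t)}}{(t-\bar\zeta)^{n+1}},\qquad
u(t)=\frac1{(t-\bar\zeta)^{n+1}}-b(t)v(t)=\frac1{n!}\frac{\partial^n}{\partial\bar\zeta^n}k^b_\zeta(t).
\]
The left side of \eqref{eq:kappan} equals $\|u\|_{r'}^{r'}+\|v\|_{L^{r'}(\rho)}^{r'}$.

In case (H), $u$ represents the functional $f\mapsto 2\pi if^{(n)}(\zeta)/n!$, so $\|u\|_b=2\pi\kappa_n(\zeta)/n!$. Also $v=P_+(\bar b\,(t-\bar\zeta)^{-n-1})\in H^2$, and therefore $P_+(\bar bu)=P_+(\rho v)$. Now \eqref{eq:kappan} follows from \eqref{eq:mate}.

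In case (K), take $\varphi\in L^r(\R)$. The function $f=P_+\varphi-bP_+(\bar b\varphi)$ lies in $X$, has norm at most $C\|\varphi\|_r$, and satisfies $f^{(n)}(\zeta)=\frac{n!}{2\pi i}\int\varphi\bar u$. Hence $\|u\|_{r'}\le C\kappa_n(\zeta)$.
\end{proof}

A positive Borel measure $\mu$ on $\overline{\Cp}$ is a Carleson measure, written $\mu\in\mathcal C$, if $\mu(S(I))\le C_\mu|I|$ for all bounded closed intervals $I$, where $S(I)=I\times[0,|I|]$. The restriction of such a measure to $\R$ is at most $C_\mu\,dx$. Thus our functions need only be defined almost everywhere on $\R$. A product $wf^{(n)}$ is taken to be zero where $w=0$.

Let $H\ge0$ be a Borel function on $\overline{\Cp}$. We call a measurable function $\Phi$ on $\R$ a \emph{majorant} of $H$ if $H\le\Phi$ a.e.\ on $\R$ and $H(x+iy)\le\Phi(\xi)$ whenever $y>0$ and $|\xi-x|\le y$. In this case
\begin{equation}\label{eq:carleson}
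\mu\{H>\lambda\}\le2C_\mu|\{\Phi>\lambda\}|,\qquad \lambda>0 .
\end{equation}
Indeed, let $O$ be the union of the intervals $(x-y,x+y)$ over all $x+iy\in\Cp$ with $H(x+iy)>\lambda$. Then $O\subset\{\Phi>\lambda\}$, and the squares over the components of $O$ cover $\{H>\lambda\}\cap\Cp$. The part on $\R$ is immediate.

\section{A localized representation formula}

Define two functions on $\R$ by
\[
\omega_\pm(t)=
\begin{cases}
1,&\text{if }\pm\Rea b(t)>1/2,\\
\rho(t),&\text{otherwise.}
\end{cases}
\]
Thus $\rho\le\omega_\pm\le1$. Since $|1-\bar\beta v|\ge|v-\beta|$ for $|\beta|,|v|\le1$, we have
\begin{equation}\label{eq:sign}
|1-\bar\beta b(t)|\ge\tfrac12\qquad\text{if }\ |\beta|\le1,\quad \pm\Rea\beta\le0,\quad \pm\Rea b(t)>\tfrac12 .
\end{equation}

The next formula can be viewed as Clark's representation of $f$ by a Cauchy integral \cite{Clark}, averaged over an arc of values of the unimodular parameter. Averaging Clark measures is an idea of Aleksandrov (see \cite{CMR}). We give a direct proof.

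\begin{Prop}\label{prop:rep}
Let $\omega$ be $\omega_+$ or $\omega_-$. There is an analytic function $\Psi$ in $\Cp$ with $|\Psi|\asymp1$ and
\begin{equation}\label{eq:Psi}
\Psi^{(j)}(z)=\frac{j!}{2\pi i}\int_\R\frac{\psi(t)\,dt}{(t-z)^{j+1}},\quad j\ge1,\qquad\text{where } 0\le\psi\le16\,\omega,
\end{equation}
such that every $f\in X$ has a representation
\begin{equation}\label{eq:rep}
\Psi(z)f(z)=\frac1{2\pi i}\int_\R\frac{\varphi(t)\,dt}{t-z},\qquad |\varphi|\le G\omega,\quad \|G\|_{L^r(\omega)}\le C\|f\|_X .
\end{equation}
\end{Prop}

\begin{proof}
Replacing $b$ by $-b$ does not change $X$, so we may take $\omega=\omega_+$. Fix a nonzero smooth function $\chi$ on the unit circle, with $0\le\chi\le1$, supported where the real part is at least $3/4$. Let $c_k$ be its Fourier coefficients. For $|v|\le1$ put
\[
F(v)=\sum_{k\ge0}c_kv^k,\qquad Q(v)=\sum_{k\ge1}c_{-k}\bar v^{\,k-1},\qquad U(v)=F(v)+\bar vQ(v).
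\]
The series converge absolutely and uniformly, and $U$ is the Poisson extension of $\chi$. Hence $0\le U\le1$, and $U(v)\le16(1-|v|^2)$ if $\Rea v\le1/2$.

Set $\Psi=F\circ b$ and $\psi=U\circ b$. Then $0\le\psi\le16\,\omega$ on $\R$. Since $2\Rea F=U+c_0\ge c_0>0$, we have $|\Psi|\asymp1$. Formula \eqref{eq:Psi} follows from Cauchy's formula, because $\psi=\Psi+\overline\Psi-c_0$ on $\R$ and the last two terms contribute nothing to the integral.

Let $g$ be as in \eqref{eq:mate}. For $k\ge1$,
\[
P_+(\bar b^kf)=P_+\big(\bar b^{k-1}P_+(\bar bf)\big)=P_+(\bar b^{k-1}\rho g).
\]
Summing with the coefficients $c_{-k}$ gives $P_+(\psi f)=\Psi f+P_+((Q\circ b)\rho g)$. Thus \eqref{eq:rep} holds with
\[
\varphi=\psi f-(Q\circ b)\rho g,\qquad G=16|f|+\|Q\|_\infty|g|\rho/\omega ,
\]
where $0/0=0$. The bound for $G$ follows from $\omega\le1$ and $(\rho/\omega)^r\omega\le\rho$.
\end{proof}

We now define our weights. A \emph{gauge} is a continuous nondecreasing function $\eta:(0,\infty)\to(0,1]$ which equals $1$ on $[1,\infty)$. Put
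\[
D(\eta)=1+\int_0^1\eta(t)^r\,\frac{dt}t .
\]
For $z=x+iy\in\overline{\Cp}$, let $W_\eta(z)$ be the supremum of $h^n$ over all $h>0$ such that
\begin{equation}\label{eq:W}
h^ns^{1/r}\kappa_n(x+is)\le\eta(s/h)\qquad\text{for all }s>y .
\end{equation}
Given a measurable function $0\le\omega\le1$, we say that $h>0$ is \emph{$(\omega,\eta)$-admissible at $z$} if
\begin{equation}\label{eq:adm}
\frac1{2s}\int_{x-s}^{x+s}\omega(t)\,dt\le\big[(s/h)^n\eta(s/h)\big]^{r'}\qquad\text{for all }s>y .
\end{equation}
This inequality is automatic for $s\ge h$. Let $V_\eta(z)$ be the supremum of $h^n$ over all $h$ which are $(\omega_+,\eta)$-admissible or $(\omega_-,\eta)$-admissible at $z$. In both definitions $\sup\emptyset=0$.

The weights $W_\eta$ and $V_\eta$ are upper semicontinuous, and they are nondecreasing in $y$ and in $\eta$. For $\eta\equiv1$ we drop the subscript, so that
\begin{align*}
W(x+iy)^{-1}&=\sup_{s>y}s^{1/r}\kappa_n(x+is),\\
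V(x+iy)^{-r'}&=\min_\pm\ \sup_{s>y}\frac1{2s^{nr'+1}}\int_{x-s}^{x+s}\omega_\pm(t)\,dt .
\end{align*}
Finally, put
\[
p_*=r+\frac{r-1}n .
\]

\begin{Lem}\label{lem:wV}
Let $1<p\le p_*$ and $\varepsilon=\frac{np+1}{(p-1)r'}-n$. Then $\varepsilon\ge0$, with equality only for $p=p_*$, and $w_{p,n}\le CV_\eta$ for the gauge $\eta(t)=\min\{1,t^\varepsilon\}$.
\end{Lem}

\begin{proof}
The first assertion holds because $\varepsilon=n(p_*-p)/(r(p-1))$. Put $\gamma=(n+1)q$, so that $\gamma-1=(n+\varepsilon)r'$. Let $z=x+iy$ and $0<h^n\le w_{p,n}(z)$. By \eqref{eq:wpn},
\[
\int_\R|k^b_z|^\gamma\,dt\le h^{1-\gamma},\qquad \int_\R|\mathfrak K_{z,n}|^q\rho\,dt\le h^{1-\gamma}.
\]
With \eqref{eq:binom} this gives
\begin{equation}\label{eq:rho}
\int_\R\frac{\rho(t)\,dt}{|t-z|^\gamma}\le2^qh^{1-\gamma}.
\end{equation}
Choose the sign so that $\pm\Rea b(z)\le0$. By \eqref{eq:sign}, $|t-z|^{-1}\le2|k^b_z(t)|$ wherever $\pm\Rea b(t)>1/2$. Hence $\int\omega_\pm(t)|t-z|^{-\gamma}dt\le Ch^{1-\gamma}$. For $s>y$ it follows that
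\[
\frac1{2s}\int_{x-s}^{x+s}\omega_\pm\,dt\le C(s/h)^{(n+\varepsilon)r'} .
\]
So $ch$ is $(\omega_\pm,\eta)$-admissible at $z$ for a suitable constant $c$.
\end{proof}

\begin{Lem}\label{lem:WV}
For every gauge $\eta$ we have $W_\eta\le CV_\eta$, with $C$ independent of $\eta$.
\end{Lem}

\begin{proof}
Let $h$ satisfy \eqref{eq:W} at $z=x+iy$. Let $\delta\in(0,1)$ be a small constant, to be chosen depending only on $n$ and $r$. If $y\ge\delta h$, then $\delta h$ is admissible at $z$ and we are done. Assume that $y<\delta h$.

For $y<s\le h$ and $0\le j<n$,
\[
\kappa_j(x+is)\le\kappa_j(x+ih)+\int_s^h\kappa_{j+1}(x+i\tau)\,d\tau .
\]
By \eqref{eq:W}, $\kappa_n(x+i\tau)\le h^{-n}\tau^{-1/r}$ for $\tau>y$, and this bound is integrable at $0$. Using \eqref{eq:trivial}, we get $\kappa_j(x+is)\le Ch^{-j-1/r}$ successively for $j=n-1,\dots,0$. Then \eqref{eq:kappa0} gives
\[
1-|b(x+is)|^2\le C(s/h)^{1/r},\qquad y<s\le h .
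\]
By F.~Wiener's classical inequality, the Taylor coefficients of a function bounded by $1$ in the unit disc satisfy $|a_j|\le1-|a_0|^2$ for $j\ge1$. Applying this in the disc of radius $s$ about $x+is$, we obtain
\begin{equation}\label{eq:bj}
s^j|b^{(j)}(x+is)|\le C(s/h)^{1/r},\qquad 1\le j\le n,\quad y<s\le h .
\end{equation}

Put $\beta=b(x+i\delta h)$. Let $\zeta=x+is$ with $y<s\le\delta h$, and let $|t-x|\le s$. Integrating \eqref{eq:bj} with $j=1$ gives $|b(\zeta)-\beta|\le C\delta^{1/r}$. Also $|\Pi_\zeta(t)-b(\zeta)|\le C\delta^{1/r}$ by \eqref{eq:bj}. We can therefore fix $\delta$ so that
\[
|\beta|\ge\tfrac34,\qquad|\Pi_\zeta(t)-\beta|\le\tfrac14
\]
for all such $\zeta$ and $t$. In particular, $|\Pi_\zeta(t)|\ge1/2$.

Choose the sign so that $\pm\Rea\beta\le0$; it does not depend on $s$. By \eqref{eq:sign}, $|1-\overline{\Pi_\zeta(t)}b(t)|\ge1/4$ if $\pm\Rea b(t)>1/2$. So the numerator in \eqref{eq:kappan} is at least $4^{-r'}\omega_\pm(t)$ on $[x-s,x+s]$. Consequently, for $y<s\le\delta h$,
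\[
\frac1{2s}\int_{x-s}^{x+s}\omega_\pm\,dt\le C\big[s^{n+1/r}\kappa_n(x+is)\big]^{r'}\le C\big[(s/h)^n\eta(s/h)\big]^{r'} .
\]
As $\eta$ is nondecreasing, $ch$ is $(\omega_\pm,\eta)$-admissible at $z$ for a sufficiently small constant $c\le\delta$.
\end{proof}

\section{Estimates for integral operators}

In this section $\omega$ is any measurable function on $\R$ with $0\le\omega\le1$, and $\|G\|$ denotes the norm in $L^r(\omega)$. Let $\mathcal D$ be a dyadic grid. For $I\in\mathcal D$ write
\[
|I|=2^{-\ell(I)},\qquad a_I=\frac{\omega(I)}{|I|},\qquad \langle G\rangle_I=\frac1{\omega(I)}\int_IG\omega\,dt\quad(\text{if }\omega(I)>0).
\]
Let $(\eta_m)_{m\in\mathbb Z}$ satisfy $\eta_m=1$ for $m\le0$ and $\eta_m/2\le\eta_{m+1}\le\eta_m$ for all $m$. Put $\alpha_m=(2^{-mn}\eta_m)^{r'}$, so that
\begin{equation}\label{eq:alpha}
2^{nr'}\alpha_{m+1}\le\alpha_m\le2^{(n+1)r'}\alpha_{m+1}.
\end{equation}
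For $k\in\mathbb Z$ let
\[
\mathcal T_k=\{I\in\mathcal D:\ a_{I'}\le\alpha_{\ell(I')-k}\text{ for every }I'\in\mathcal D\text{ with }I'\supseteq I\}.
\]
For $G\ge0$ define
\[
A_kG=2^{-kn}\sum_{I\in\mathcal T_k}\Big(\frac1{|I|^{n+1}}\int_IG\omega\,dt\Big)\mathbf 1_I,\qquad A^*G=\sup_{k\in\mathbb Z}A_kG .
\]

Each $A_k$ is a dyadic Marcinkiewicz integral, and we bound it by the duality argument familiar from Fefferman and Stein \cite{FS}. The difficulty is the supremum over $k$. We treat it by stopping times, in the spirit of the principal intervals of Muckenhoupt and Wheeden \cite{MW}.

\begin{Prop}\label{prop:dyadic}
For $0\le G\in L^r(\omega)$ and $\lambda>0$,
\[
|\{A^*G>\lambda\}|\le C\lambda^{-r}\|G\|^r,\qquad \int_\R(A^*G)^r\,dx\le C\|G\|^r\sum_{m\ge0}\eta_m^r .
\]
\end{Prop}

\begin{proof}
\emph{Step 1: stopping intervals.} We have $\mathcal T_{k-1}\subset\mathcal T_k$. Since $\omega\le1$, the family $\mathcal T_k$ contains all dyadic intervals of length at least $2^{-k}$. Let $\mathcal S_k$ be the family of maximal intervals of $\mathcal D\setminus\mathcal T_k$. The parent of $J\in\mathcal S_k$ lies in $\mathcal T_k$, so
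\begin{equation}\label{eq:stop}
\alpha_{\ell(J)-k}<a_J\le2\alpha_{\ell(J)-k-1}\le C(2^k|J|)^{nr'},\qquad J\in\mathcal S_k .
\end{equation}
If $x$ is not covered by $\mathcal S_k$, then all dyadic intervals $I\ni x$ lie in $\mathcal T_k$, and $a_I\to0$ as they shrink. By Lebesgue's differentiation theorem, $\mathcal S_k$ is therefore a partition of $\R$ up to a null set for $\omega\,dt$. It refines $\mathcal S_{k-1}$. Let
\[
E_kG=\sum_{J\in\mathcal S_k}\langle G\rangle_J\mathbf 1_J
\]
be the corresponding conditional expectation in $L^r(\omega)$. If $I\in\mathcal T_k$ meets $J\in\mathcal S_k$, then $J\subsetneq I$. Hence
\begin{equation}\label{eq:cond}
\int_IG\omega\,dt=\int_I(E_kG)\,\omega\,dt,\qquad I\in\mathcal T_k .
\end{equation}

\emph{Step 2: a single operator $A_k$.} Let $0\le\phi\in L^{r'}(\R)$. By \eqref{eq:stop} and H\"older's inequality,
\begin{align*}
\int_\R\phi\,A_kG\,dx
&=2^{-kn}\sum_{J\in\mathcal S_k}\Big(\int_JG\omega\Big)\sum_{I\supsetneq J}\frac1{|I|^{n+1}}\int_I\phi\\
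&\le\sum_{J\in\mathcal S_k}(2^k|J|)^{-n}\Big(\int_JG^r\omega\Big)^{1/r}(a_J|J|)^{1/r'}\inf_JM\phi\\
&\le C\sum_{J\in\mathcal S_k}\Big(\int_JG^r\omega\Big)^{1/r}\Big(\int_J(M\phi)^{r'}\Big)^{1/r'}
\le C\|G\|\,\|\phi\|_{r'} .
\end{align*}
Thus, for every $k$ and every $G\ge0$,
\begin{equation}\label{eq:single}
\|A_kG\|_{L^r(\R)}\le C\|G\| .
\end{equation}

\emph{Step 3: large increments.} Put $G_k=(E_kG-2E_{k-1}G)_+$. For $u,v\ge0$ we have
\[
c_r(u-2v)_+^r\le u^r-v^r-rv^{r-1}(u-v),\qquad c_r=1-(r+1)2^{-r}>0 .
\]
Indeed, the right side is nonnegative by convexity, decreases in $v\in[0,u]$, and equals $c_ru^r$ at $v=u/2$. Take $u=E_kG$ and $v=E_{k-1}G$, and integrate against $\omega\,dt$. The term $v^{r-1}(u-v)$ has integral zero, so $c_r\|G_k\|^r\le\|E_kG\|^r-\|E_{k-1}G\|^r$. Since $\|E_kG\|\le\|G\|$, summation gives
\begin{equation}\label{eq:incr}
\sum_{k\in\mathbb Z}\|G_k\|^r\le C\|G\|^r .
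\end{equation}

\emph{Step 4: auxiliary maximal functions.} For $m\ge1$ let
\[
M_mG(x)=\alpha_m^{1/r}\sup\{\langle G\rangle_J:\ x\in J\in\mathcal D,\ a_J>\alpha_m\}.
\]
We claim that
\begin{equation}\label{eq:Mm}
(M_mG)^r\le M(G^r\omega),\qquad \|M_mG\|_{L^r(\R)}\le r'\|G\| .
\end{equation}
The first bound follows from $a_J\langle G\rangle_J^r\le|J|^{-1}\int_JG^r\omega$. For the second, note that any union $O$ of dyadic intervals with $a_J>\alpha_m$ satisfies $\alpha_m|O|\le\omega(O)$. Hence
\[
\alpha_m\,|\{\alpha_m^{-1/r}M_mG>\lambda\}|\le\omega(\{M^\omega G>\lambda\}),
\]
where $M^\omega$ is the dyadic maximal operator for the measure $\omega\,dt$. Integrate against $r\lambda^{r-1}d\lambda$ and apply Doob's inequality.

\emph{Step 5: a pointwise bound.} Let $B_kG$ be the part of the sum $A_kG$ corresponding to $I\in\mathcal T_k\setminus\mathcal T_{k-1}$. An interval which lies in every $\mathcal T_k$ has $\omega(I)=0$. Therefore
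\[
A_jG=\sum_{k\le j}2^{-(j-k)n}B_kG\le2\sup_kB_kG .
\]
By \eqref{eq:cond},
\[
B_kG=B_kE_kG\le A_kG_k+2B_kE_{k-1}G .
\]
The last term vanishes outside the intervals of $\mathcal S_{k-1}$. Let $x\in J\in\mathcal S_{k-1}$ and $m=\ell(J)-k+1$. Then $m\ge1$, and $a_J>\alpha_m$ by \eqref{eq:stop}. Each $I\in\mathcal T_k\setminus\mathcal T_{k-1}$ containing $x$ is contained in $J$, where $E_{k-1}G=\langle G\rangle_J$. For such an $I$ we have $l:=\ell(I)-k\ge m-1$ and $a_I\le\alpha_l$. Since $2^{ln}\alpha_l=\eta_l\alpha_l^{1/r}$, it follows from \eqref{eq:alpha} that
\[
B_kE_{k-1}G(x)\le\langle G\rangle_J\sum_{l\ge m-1}2^{ln}\alpha_l\le C\eta_m\alpha_m^{1/r}\langle G\rangle_J\le C\eta_mM_mG(x).
\]
We have proved that
\[
A^*G\le2\Big(\sum_{k\in\mathbb Z}(A_kG_k)^r\Big)^{1/r}+C\sup_{m\ge1}\eta_mM_mG .
\]
By \eqref{eq:single} and \eqref{eq:incr}, the first term has $L^r(\R)$ norm at most $C\|G\|$. By \eqref{eq:Mm}, the $r$-th power of the supremum is at most $M(G^r\omega)$, and the weak type $(1,1)$ of $M$ gives the first assertion. That power is also at most $\sum_m\eta_m^r(M_mG)^r$, and \eqref{eq:Mm} gives the second assertion.
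\end{proof}

We now remove the dyadic structure. The splitting of the integral at distance $h$ follows \cite{Bar05}.

\begin{Cor}\label{cor:cont}
Let $\eta$ be a gauge and let $0\le G\in L^r(\omega)$. There is a measurable function $\Phi$ on $\R$ with
\begin{equation}\label{eq:Phi}
\sup_{\lambda>0}\lambda^r|\{\Phi>\lambda\}|\le C\|G\|^r,\qquad\|\Phi\|_r^r\le CD(\eta)\|G\|^r,
\end{equation}
such that
\[
h^j\int_\R\frac{G(t)\omega(t)}{|t-z|^{j+1}}\,dt\le\Phi(\xi),\qquad1\le j\le n,
\]
whenever $z=x+iy\in\overline{\Cp}$, $|\xi-x|\le y$, and $h$ is $(\omega,\eta)$-admissible at $z$.
\end{Cor}

\begin{proof}
For $m\ge0$ put $\eta_m=\max_{0\le l\le m}2^{l-m}\eta(2^{-l})$, and put $\eta_m=1$ for $m<0$. This sequence has the properties required above. Moreover, $\eta_m\ge\eta(2^{-m})$ and $\sum_{m\ge0}\eta_m^r\le CD(\eta)$.

We use the well-known pair of grids
\[
\mathcal D^\theta=\{2^{-l}([0,1)+\nu+(-1)^l\theta):\ l,\nu\in\mathbb Z\},\qquad\theta=0,\ 1/3 .
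\]
Any two points at distance less than $2^{-l}/3$ lie in a common interval of length $2^{-l}$ from one of these grids. Let $A^*_0$ and $A^*_{1/3}$ be the corresponding operators.

Fix $z,\xi,h$, and choose $k$ with $8\cdot2^{-k}\le h<16\cdot2^{-k}$. Let $I$ belong to one of the grids, with $\xi\in I$ and $|I|>y$. Then $I\subset[x-2|I|,x+2|I|]$ and $2|I|/h\le2^{k-\ell(I)}/4$. So \eqref{eq:adm} gives
\[
a_I\le4\big[(2|I|/h)^n\eta(2|I|/h)\big]^{r'}\le\alpha_{\ell(I)-k}.
\]
The same applies to the ancestors of $I$, and hence $I\in\mathcal T_k$.

For real $t\ne z$ we have $|t-\xi|<2|t-z|$. Thus one of the grids has an interval $I$ containing $t$ and $\xi$ with $6|t-z|\le|I|<12|t-z|$. This interval satisfies $|I|>y$, and so it lies in $\mathcal T_k$. It follows that
\[
h^n\int_\R\frac{G\omega\,dt}{|t-z|^{n+1}}\le C\big(A^*_0G(\xi)+A^*_{1/3}G(\xi)\big).
\]
Finally, by considering $|t-z|\le h$ and $|t-z|>h$ separately, we see that
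\[
\frac{h^j}{|t-z|^{j+1}}\le\frac{h^n}{|t-z|^{n+1}}+\frac{9h}{(h+|t-\xi|)^2},\qquad1\le j\le n .
\]
We may therefore take $\Phi=C(A^*_0G+A^*_{1/3}G+M(G\omega))$. The bounds \eqref{eq:Phi} follow from Proposition \ref{prop:dyadic} and $\|G\omega\|_r\le\|G\|$.
\end{proof}

\section{Bernstein-type inequalities}

All our inequalities follow from the next statement.

\begin{Prop}\label{prop:core}
Let $\eta$ be a gauge, $f\in X$ and $\mu\in\mathcal C$. Then $f^{(n)}$ has a finite nontangential limit at almost every $x\in\R$ with $V_\eta(x)>0$, and
\begin{gather}
\mu\{V_\eta|f^{(n)}|>\lambda\}\le CC_\mu\lambda^{-r}\|f\|_X^r,\qquad\lambda>0,\label{eq:coreweak}\\
\|V_\eta f^{(n)}\|_{L^r(\mu)}^r\le CC_\mu D(\eta)\|f\|_X^r .\label{eq:corestrong}
\end{gather}
\end{Prop}

\begin{proof}
Let $\omega$ be $\omega_+$ or $\omega_-$. Take $\Psi$ and $G$ from Proposition \ref{prop:rep}, and let $\Phi_\pm$ be the function given by Corollary \ref{cor:cont}. Suppose that $h$ is $(\omega,\eta)$-admissible at $z=x+iy$, $y\ge0$. For $1\le j\le n$ we have $j<nr'$, and so
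\begin{equation}\label{eq:moments}
\begin{split}
\int_\R\frac{\omega(t)\,dt}{|t-z|^{j+1}}
&=(j+1)\int_y^\infty\omega(\{t:|t-z|<s\})\,\frac{ds}{s^{j+2}}\\
&\le C\int_0^\infty\min\{1,(s/h)^{nr'}\}\,\frac{ds}{s^{j+1}}\le Ch^{-j}.
\end{split}
\end{equation}

First let $y>0$. By \eqref{eq:Psi} and \eqref{eq:moments}, $|\Psi^{(j)}(z)|\le Ch^{-j}$ for $1\le j\le n$. Since $|\Psi|\asymp1$, we also have $|(1/\Psi)^{(j)}(z)|\le Ch^{-j}$ for $0\le j\le n$. Apply the Leibniz rule to $f=(\Psi f)\cdot(1/\Psi)$ and use \eqref{eq:rep}. For $|\xi-x|\le y$ we obtain
\begin{equation}\label{eq:pointwise}
h^n|f^{(n)}(z)|\le C|f(z)|+C\sum_{j=1}^nh^j\int_\R\frac{G\omega\,dt}{|t-z|^{j+1}}\le\Phi(\xi),
\end{equation}
where $\Phi=C(Mf+\Phi_++\Phi_-)$. Taking the supremum over $h$ and both signs gives $V_\eta(z)|f^{(n)}(z)|\le\Phi(\xi)$. In particular, $V_\eta$ is finite everywhere, since it increases with $y$ and $f^{(n)}$ cannot vanish on a vertical ray when $f\ne0$.

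Now let $y=0$. Discarding a null set, we may assume that $\Phi(x)<\infty$ and that $f$ and $\Psi$ have finite nontangential limits at $x$. By Corollary \ref{cor:cont} and \eqref{eq:moments}, the functions $(G+1)\omega\,|t-x|^{-j-1}$, $1\le j\le n$, are integrable. For $\zeta$ in a cone with vertex $x$, the ratio $|t-x|/|t-\zeta|$ is bounded. By dominated convergence, $(\Psi f)^{(j)}$ and $\Psi^{(j)}$ have nontangential limits at $x$ for $1\le j\le n$. Hence so does $f^{(n)}$. Since $h$ is admissible at every point above $x$, we can pass to the limit in \eqref{eq:pointwise} and get $h^n|f^{(n)}(x)|\le\Phi(x)$.

Thus $\Phi$ is a majorant of $V_\eta|f^{(n)}|$. Both inequalities now follow from \eqref{eq:carleson} and \eqref{eq:Phi}.
\end{proof}

We can now give the exact range in the theorems of \cite{Bar05,Bar09,BFM}. Recall that $p_*=r+(r-1)/n$, which is $2+1/n$ for $X=\Hb$.

\begin{Thm}\label{thm:range}
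Let $1<p<\infty$ and $T_{p,n}f=w_{p,n}f^{(n)}$.
\begin{enumerate}
\item[(a)] If $p<p_*$, then for every $\mu\in\mathcal C$,
\[
\|w_{p,n}f^{(n)}\|_{L^r(\mu)}\le CC_\mu^{1/r}\|f\|_X,\qquad f\in X .
\]
\item[(b)] If $p=p_*$, then for every $\mu\in\mathcal C$ the operator $T_{p,n}$ has weak type $(r,r)$ from $X$ to $L^r(\mu)$, with constant at most $CC_\mu^{1/r}$.
\item[(c)] Let $b(z)=(z-i)/(z+i)$ and let $\mu$ be Lebesgue measure on $\R$. Then $T_{p,n}$ does not map $X$ to $L^r(\mu)$ if $p\ge p_*$, and it does not have weak type $(r,r)$ if $p>p_*$.
\end{enumerate}
\end{Thm}

\begin{proof}
Statements (a) and (b) follow from Lemma \ref{lem:wV} and Proposition \ref{prop:core}, because the gauge $\min\{1,t^\varepsilon\}$ has $D(\eta)<\infty$ when $\varepsilon>0$.

In (c), the space $X$ is spanned by $f(z)=(z+i)^{-1}$, and $|k^b_x(t)|=2|x+i|^{-1}|t+i|^{-1}$ for real $x$ and $t$. Hence
\[
w_{p,n}(x)=c\,|x+i|^{\frac{(n+1)pn}{pn+1}},\qquad |T_{p,n}f(x)|=c\,n!\,|x+i|^{-\frac{n+1}{pn+1}} .
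\]
The last function is in $L^r(\R)$ exactly when $r(n+1)>pn+1$, that is, when $p<p_*$. It is in weak $L^r$ exactly when $p\le p_*$.
\end{proof}

The next theorem is sharp for each individual $b$. Call a Borel function $w:\overline{\Cp}\to[0,\infty)$ \emph{almost increasing} if there is a constant $A$ such that $w(x+iy)\le Aw(x+is)$ for all $x\in\R$ and $0\le y<s$.

\begin{Thm}\label{thm:optimal}
Let $W(x+iy)=\inf_{s>y}s^{-1/r}\kappa_n(x+is)^{-1}$.
\begin{enumerate}
\item[(a)] For all $\mu\in\mathcal C$, $f\in X$ and $\lambda>0$,
\[
\mu\{W|f^{(n)}|>\lambda\}\le CC_\mu\lambda^{-r}\|f\|_X^r .
\]
\item[(b)] For an almost increasing weight $w$ the following are equivalent:
\begin{enumerate}
\item[(i)] $f\mapsto wf^{(n)}$ has weak type $(r,r)$ from $X$ to $L^r(\mu)$ for every $\mu\in\mathcal C$;
\item[(ii)] $\sup_{z\in\Cp}w(z)(\Ima z)^{1/r}\kappa_n(z)<\infty$;
\item[(iii)] $w\le KW$ on $\overline{\Cp}$ for some constant $K$.
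\end{enumerate}
\item[(c)] We have $w_{p,n}\le CW$ for $1<p\le p_*$, and
\[
W(x+iy)^{-r'}\asymp\min_\pm\ \sup_{s>y}\frac1{s^{nr'+1}}\int_{x-s}^{x+s}\omega_\pm(t)\,dt .
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Statement (a) follows from Lemma \ref{lem:WV} and \eqref{eq:coreweak} with $\eta\equiv1$. It shows that (iii) implies (i).

If the supremum in (ii) equals $L$, then $w(x+iy)s^{1/r}\kappa_n(x+is)\le AL$ for all $s>y$. Hence $w\le ALW$, which is (iii).

If (ii) fails, choose $z_k\in\Cp$ with $w(z_k)(\Ima z_k)^{1/r}\kappa_n(z_k)\ge4^k$ for $k\ge1$. The measure $\mu=\sum_k2^{-k}(\Ima z_k)\delta_{z_k}$ belongs to $\mathcal C$. A weak type inequality for $\mu$ would make the numbers $w(z_k)\kappa_n(z_k)(2^{-k}\Ima z_k)^{1/r}$ bounded, whereas they are at least $2^k$. So (i) fails. This proves (b).

For (c), apply \eqref{eq:coreweak} with $\eta\equiv1$ to the measure $(\Ima z)\delta_z$, whose Carleson constant is $1$. We get $V(z)(\Ima z)^{1/r}\kappa_n(z)\le C$ for $z\in\Cp$. Since $V$ increases with $y$, this gives $V\le CW$. By Lemma \ref{lem:WV}, $W\asymp V$, which is the stated formula. By Lemma \ref{lem:wV}, $w_{p,n}\le CV\le CW$.
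\end{proof}

By Theorem \ref{thm:range}(c) and Theorem \ref{thm:optimal}(c), the strong inequality can fail for $W$. We now determine which gauges restore it.

\begin{Thm}\label{thm:dini}
Let $\eta$ be a gauge. If $\int_0^1\eta(t)^r\,dt/t<\infty$, then for every $\mu\in\mathcal C$,
\[
\|W_\eta f^{(n)}\|_{L^r(\mu)}^r\le CC_\mu D(\eta)\|f\|_X^r,\qquad f\in X .
\]
If the integral diverges and $b(z)=(z-i)/(z+i)$, then there are $f\in X$ and $\mu\in\mathcal C$ with $W_\eta f^{(n)}\notin L^r(\mu)$.
\end{Thm}

\begin{proof}
The inequality follows from Lemma \ref{lem:WV} and \eqref{eq:corestrong}.

For the converse, let $f(z)=(z+i)^{-1}$ and let $\mu$ be length measure on $\{iy:y\ge1\}$. Since $X$ is spanned by $f$, there is $K\ge1$ such that $s^{1/r}\kappa_n(is)\le Ks^{-n-1/r'}$ for $s>0$. For $u\ge1$ put
\[
Y(u)=\big(Ku^n/\eta(1/u)\big)^{r'}\ge1 .
\]
If $y\ge Y(u)$, $h=uy$ and $s>y$, then
\[
h^ns^{1/r}\kappa_n(is)\le Ku^ny^{-1/r'}\le\eta(1/u)\le\eta(s/h).
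\]
Thus $R(y):=W_\eta(iy)^{1/n}/y\ge u$ for $y\ge Y(u)$. By Fubini's theorem,
\begin{align*}
\int|W_\eta f^{(n)}|^r\,d\mu&\ge c\int_1^\infty R(y)^{nr}\,\frac{dy}{y^r}
\ge c\int_1^\infty u^{nr-1}\int_{Y(u)}^\infty\frac{dy}{y^r}\,du\\
&=\frac{c}{(r-1)K^r}\int_1^\infty\eta(1/u)^r\,\frac{du}u=\infty .\qedhere
\end{align*}
\end{proof}

\begin{example}
The weight $W$ need not be dominated by the critical weight $w_{p_*,n}$. Let $X=\Hb$, where $b$ is an outer function with $\rho(t)=t^{2n}/2$ on $[-1,1]$ and $\rho=0$ elsewhere. Since $\log|b|$ is smooth near $0$, the function $b$ is continuous there, and one of $\omega_\pm$ equals $\rho$ near $0$. By Theorem \ref{thm:optimal}(c), $W(iy)\ge W(0)>0$ for all $y>0$. On the other hand, for $p=2+1/n$ we have $\gamma=2n+1$ in \eqref{eq:rho}. Hence
\[
w_{p_*,n}(iy)^{-2}\ge c\int_{-1}^1\frac{t^{2n}\,dt}{|t-iy|^{2n+1}}\longrightarrow\infty,\qquad y\to0 .
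\]
\end{example}

\begin{remark}
Monotonicity cannot be omitted from Theorem \ref{thm:optimal}(b). For $b(z)=e^{iz}$ and $r=2$ the function $\kappa_n$ is bounded, so $w(z)=(\Ima z)^{-1/2}$ satisfies (ii). The measure $d\mu=y^{-1/2}\,dx\,dy$ on the strip $0<y<1$ belongs to $\mathcal C$. However, $\liminf_{\lambda\to\infty}\lambda\,\mu\{w|f^{(n)}|>\lambda\}>0$ for every nonzero $f\in\Hb$, so (i) fails.
\end{remark}

\begin{remark}
Theorems \ref{thm:range} and \ref{thm:dini} are sharp as statements about all $b$. For a particular $b$ the strong inequality may hold with $W$ itself. This happens for $b=0$, where $W(z)\asymp w_{p,n}(z)\asymp(\Ima z)^n$ for every $p$.
\end{remark}

\section{A Carleson-type embedding theorem}

We finish by inserting the new inequalities into the embedding argument of \cite{Bar05} and \cite[Theorem 6.2(a)]{BFM}, in the case of Carleson squares. For $\Hb$ the latter theorem assumes $p<2$ and a bound on every horizontal section of each square. Here any $p<3$ is allowed. Moreover, only the lower sides enter the hypothesis, because $V_\eta$ increases along vertical lines.

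\begin{Cor}
Let $n=1$. Let $w=w_{p,1}$ with $1<p<2r-1$, or let $w=W_\eta$ with $D(\eta)<\infty$. Let $I_k\subset\R$ be bounded closed intervals with disjoint interiors such that
\[
L:=\sup_k|I_k|^{1/r}\|w^{-1}\|_{L^{r'}(I_k)}<\infty .
\]
Then every $f\in X$ extends continuously to each square $S(I_k)$, and
\[
\sum_k|I_k|\max_{S(I_k)}|f|^r\le K\|f\|_X^r,
\]
where $K$ depends only on $L$, $r$, and $p$ or $D(\eta)$. In particular, $X\subset L^r(\mu)$ for every measure $\mu$ on $\bigcup_kS(I_k)$ with $\sup_k\mu(S(I_k))/|I_k|<\infty$.
\end{Cor}

\begin{proof}
In both cases, Lemmas \ref{lem:wV} and \ref{lem:WV} give a gauge $\eta$ with $D(\eta)<\infty$ such that $w(x)\le CV_\eta(x+iy)$ for almost all $x$ and all $y>0$. For $x<x'$ in $I_k$, H\"older's inequality yields
\begin{equation}\label{eq:osc}
|f(x+iy)-f(x'+iy)|\le C\|w^{-1}\|_{L^{r'}([x,x'])}\|V_\eta f'\|_{L^r(I_k+iy)} .
\end{equation}
By \eqref{eq:corestrong}, the last factor is bounded uniformly in $y$. So the functions $f(\cdot+iy)$ are equicontinuous on $I_k$. They converge almost everywhere as $y\to0$, and hence uniformly. This gives the continuous extension.

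Now take any $z_k\in S(I_k)\cap\Cp$, and let $J_k$ be the horizontal section of $S(I_k)$ through $z_k$. By \eqref{eq:osc},
\[
|I_k|^{1/r}|f(z_k)|\le\|f\|_{L^r(J_k)}+CL\|V_\eta f'\|_{L^r(J_k)} .
\]
Length measure on $\bigcup_kJ_k$ has Carleson constant at most $1$. Raise the last inequality to the power $r$, sum over $k$, and apply Carleson's embedding theorem and \eqref{eq:corestrong}. Taking the supremum over the points $z_k$ completes the proof.
\end{proof}

\end{document}
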